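\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathcal K}
\newcommand{\bX}{\mathbf X}
\newcommand{\sym}{S_{\mathrm{YM}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptl}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\tg}{\mathrm{tan}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A state space for 4D Yang--Mills]{A state space for 4D Euclidean Yang--Mills theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao and Chatterjee represent a distributional gauge orbit on the 3D torus by a Yang--Mills heat flow defined for positive times. They show that random orbits converge in law along a subsequence if their actions at each positive time are tight. Their proof rests on weak Uhlenbeck compactness, which fails in dimension four. This article proves the criterion in dimension four for translation invariant laws, both on the torus and on $\R^4$, and for every compact gauge group. Without invariance, convergence holds after averaging over arbitrarily small translations. We show that this averaging cannot be dropped, and that the criterion is false in dimensions five and higher. The main tool is a compactness theorem: a limit of four-dimensional flows with locally bounded action is a smooth flow on a single bundle, even if bubbling occurs.
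\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A construction of a Euclidean Yang--Mills theory by approximation needs a space that can carry the limiting measure, and a criterion that produces limits on this space. Cao and Chatterjee \cite{CC} gave both for the torus $\T^3$. This article does so in dimension four, in finite and in infinite volume. We begin with the definitions.

\subsection{Connections and the Yang--Mills heat flow}
Let $G\subseteq \mathrm U(N)$ be any compact Lie group, with Lie algebra $\mathfrak g$. Let $M=\R^d/\Lambda$, where $d\ge2$ and $\Lambda$ is a discrete subgroup of $\R^d$. The main examples are $\R^d$ and $\T^d=\R^d/\Z^d$.

We consider smooth connections on principal $G$-bundles over $M$. In a local trivialization, a connection is a $\mathfrak g$-valued $1$-form $A$, gauge transformations act by $A^\sigma=\sigma^{-1}A\sigma+\sigma^{-1}d\sigma$, and the curvature $F=F_A$ is given by
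\[ F_{ij}=\ptl_iA_j-\ptl_jA_i+[A_i,A_j]. \]
Matrices carry the Frobenius norm, and $|F|^2=\sum_{i<j}|F_{ij}|^2$. The \emph{Yang--Mills action} is $\sym(A)=\int_M|F|^2$. Euclidean Yang--Mills theory is the formal probability measure with density proportional to $e^{-\beta\sym}$. Its samples are expected to be too rough to have holonomies. They can be smoothed in a gauge covariant way by the \emph{Yang--Mills heat flow}
\begin{equation}\label{YM}\tag{YM}
\ptl_tA=-J_A,\qquad J_A:=d_A^*F_A .
\end{equation}
By a \emph{flow} on $O\times I$ we mean a solution of \eqref{YM}, on a fixed bundle over $O$, that is smooth in $(x,t)\in O\times I$.

\subsection{Distributional gauge orbits}
Write $[A]$ for the isomorphism class of a bundle with connection. Following \cite{CC}, a \emph{distributional gauge orbit} is a function $X(t)=[A(t)]$, $t>0$, where $A$ is a flow on $M\times(0,\infty)$. No condition is imposed as $t\downarrow0$ or at spatial infinity. Let $\X=\X(M)$ be the set of these functions. We allow all bundles, because a four-dimensional limit need not live on the bundle of its approximations.

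Let $\ell_1,\dots,\ell_k$ be piecewise $C^1$ loops with a common base point, and let $t>0$. Let $\varphi:G^k\to\mathbb C$ be continuous and invariant under simultaneous conjugation. These data define an \emph{observable}
\[ W(X):=\varphi(h_1,\dots,h_k), \]
where $h_i$ is the holonomy of $A(t)$ around $\ell_i$. If $k=1$ and $\varphi$ is a character, this is a regularized Wilson loop observable. We give $\X$ the topology $\mathcal T$ generated by the observables, and the corresponding Borel $\sigma$-algebra $\mathcal B$. Translation by $x\in M$ is a homeomorphism $\tau_x$ of $\X$, and $x\mapsto\tau_xX$ is continuous.

The space of \cite{CC} is the part of $\X(\T^3)$ that lives on the trivial bundle. There $G$ is restricted to products of tori and of certain classical groups, and only Wilson loops are used. For those groups the two topologies agree, since characters of words in $h_1,\dots,h_k$ separate the points of the compact space $G^k/G$ \cite{Sen}.

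\subsection{The tightness result}
The main theorem of \cite{CC} concerns random elements $\bX_n$ of their space. It says that the laws of $\bX_n$ have a weakly convergent subsequence if $\{\sym(\bX_n(t))\}_{n\ge1}$ is tight for every $t>0$. To cover infinite volume we localize this hypothesis. For compact $K\subset M\times(0,\infty)$, let
\[ S_K(X):=\int_K|F_{A(t)}(x)|^2\,dx\,dt . \]
This is measurable by Lemma \ref{lem:meas}. If $M$ is compact, then $\sym(X(t))$ is non-increasing in $t$. So in that case, tightness of all the $S_K(\bX_n)$ is equivalent to tightness of all the $\sym(\bX_n(t))$. The following is our main result.

\begin{theorem}\label{main}
Let $d\le4$. Let $\{\bX_n\}_{n\ge1}$ be $\X$-valued random variables such that $\{S_K(\bX_n)\}_{n\ge1}$ is tight for every compact $K\subset M\times(0,\infty)$. Then there are a subsequence $\{n_k\}$ and a probability measure $\mu$ on $(\X,\mathcal B)$ such that the following hold for every bounded continuous $f:\X\to\R$.
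\begin{enumerate}
\item[(a)] The functions $x\mapsto\E f(\tau_x\bX_{n_k})$ converge to $x\mapsto\int f\circ\tau_x\,d\mu$ in $L^1_\loc(M)$.
\item[(b)] If $d\le 3$, or if $d=4$ and each $\bX_n$ has a translation invariant law, then $\E f(\bX_{n_k})\to\int f\,d\mu$. That is, the laws of $\bX_{n_k}$ converge weakly to $\mu$.
\end{enumerate}
\end{theorem}

The formal Yang--Mills measure is translation invariant. As noted in \cite{CC}, any approximation on a torus can be made so by an independent uniform shift. Since the hypothesis is local, the ultraviolet and volume cutoffs can be removed together.

\begin{cor}\label{cor}
Let $\bX_n$ be a random element of $\X(\R^4/L_n\Z^4)$ with a translation invariant law, where the $L_n>0$ are arbitrary. Suppose that
\[ \sup_n\E|F_{\bX_n(t)}(0)|^2<\infty\quad\text{for every }t>0. \]
Then, along a subsequence, the laws of the periodic extensions of $\bX_n$ converge weakly to a translation invariant probability measure on $\X(\R^4)$.
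\end{cor}

\begin{remark}
The expectation in Corollary \ref{cor} is the flowed action density of L\"uscher \cite{Lus}, which is finite to all orders of renormalized perturbation theory \cite{LW}. We do not prove that it stays bounded for any approximation of the non-Abelian 4D measure. So, like the theorem it extends, Theorem \ref{main} is a criterion and not a construction. The difficulty with 4D free field data discussed in \cite{CC} concerns the verification of the hypothesis, and is not addressed here.
\end{remark}

Theorem \ref{main} comes from a deterministic statement. Let $A_n$ and $A$ be flows on bundles $P_n$ and $P$. We say that $A_n\to A$ \emph{modulo gauge} on $O\times I$ if there are open sets $O_n\uparrow O$ and time-independent isomorphisms $\sigma_n:P|_{O_n}\to P_n|_{O_n}$ with $\sigma_n^*A_n\to A$ in $C^\infty_\loc(O\times I)$. We use the same term for single connections.

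\begin{theorem}\label{compact}
Let $d\le4$. Let $A_n$ be flows on $M\times(0,\infty)$ with $\sup_n\int_K|F_{A_n}|^2<\infty$ for every compact $K$. Then there are a subsequence and a flow $A$ on all of $M\times(0,\infty)$ with the following property. For each $s>0$ there is a locally finite set $Z_s\subset M$ such that $A_n\to A$ modulo gauge on $(M\setminus Z_s)\times[s,\infty)$. If $d\le3$, one can take $Z_s=\varnothing$.
\end{theorem}

\subsection{Sharpness of the criterion}
Our second main result is a converse. A family of laws is \emph{uniformly tight} if for every $\eps>0$ some compact set has measure at least $1-\eps$ under all of them.

\begin{theorem}\label{converse}
Let $M=\T^d$. If the laws of $\bX_n$ are uniformly tight on $(\X,\mathcal T)$, then $\{\sym(\bX_n(t))\}_{n\ge1}$ is tight for every $t>0$. If $d\le3$, the two properties are equivalent.
\end{theorem}

One would like Theorem \ref{main}(b) to hold with no symmetry assumption, or in every dimension. Our third main result says that both extensions are false.

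\begin{theorem}\label{counter}
In each of the following cases there are $\X$-valued random variables $\bX_n$ on the trivial bundle, with $\sym(\bX_n(t))$ bounded by one constant for all $n$ and $t$, whose laws have no weakly convergent subsequence.
\begin{enumerate}
\item[(a)] $M=\T^4$ and $G=\mathrm{SU}(2)$, with $\bX_n$ deterministic.
\item[(b)] $M=\T^d$, $d\ge5$, and $G=\mathrm{SU}(3)$, with translation invariant laws.
\end{enumerate}
\end{theorem}

\subsection{Related literature}
Regularization by the flow goes back to Narayanan and Neuberger \cite{NN} and L\"uscher \cite{Lus}. Its use for state spaces was proposed by Charalambous and Gross \cite{CG}. In 3D this was carried out in \cite{CC,CC2} and by Chandra, Chevyrev, Hairer and Shen \cite{CCHS}, with a later refinement in \cite{CS}. Chevyrev and Mirsajjadi \cite{CM} treat Gaussian initial data in the whole subcritical range, which stops just short of the 4D free field. The definition of $\X$ and the form of our criterion are taken from \cite{CC}.

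The closest work on the analytic side is that of Waldron. In \cite{W1} he proved that a single 4D flow does not blow up in finite time, and we use this theorem. In \cite{W2}, extending work of Hong and Tian \cite{HT}, he obtained Uhlenbeck limits of sequences of flows at a given time, and on a time interval when the dissipation tends to zero. In \cite[Remark 4.2]{W2} he raised the question whether in general the limits at different times form a solution of \eqref{YM} on a suitable bundle. Theorem \ref{compact} answers this at positive times for our flat four-manifolds. For related problems, see \cite{SW} on continuity of the flow in the K\"ahler case and \cite{CH} on uniqueness of weak solutions.

Beyond \cite{W1}, one must show that a bubble of vanishing size can neither move nor return to a macroscopic size. For the harmonic map flow on surfaces, such ``reverse bubbling'' does occur \cite{BDV,Top}. We exclude it with a stability estimate, Proposition \ref{stab}. This is a version, for the difference of two flows, of the $|x|^2$-weighted energy identity of \cite[Section 2]{W1}. The proof of Theorem \ref{counter}(b) adapts Naito's idea \cite{Nai} that small action and nontrivial topology force blow-up.

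\subsection{Organization of the paper}
Section \ref{sec:proof} proves Theorem \ref{compact}, then Theorem \ref{main} and Corollary \ref{cor}. Section \ref{sec:sharp} proves Theorems \ref{converse} and \ref{counter}. Five technical lemmas are proved in Appendix \ref{app}.

\section{Proof of the tightness result}\label{sec:proof}

The plan is as follows. After some preliminaries, Section \ref{sec:stab} compares two flows in a norm that does not see a bubble at a given point. Section \ref{sec:conc} studies the set where a sequence of flows concentrates, and shows that the limiting curvature is bounded near a dense set of times. Section \ref{sec:comp} propagates this bound forward in time, by alternating Waldron's theorem with the comparison. The probabilistic argument is in Sections \ref{sec:meas} and \ref{sec:end}.

\subsection{Preliminaries}
Let $D_r(x)$ be the closed ball of radius $r$ about $x$, taken in the universal cover if necessary. Let $Q_r(x,t)=D_r(x)\times[t-r^2,t]$. We write $\nabla$ for the covariant derivative, $\iota$ for interior multiplication, and $\omega_\tg$ for the pullback of a form $\omega$ to the boundary of a ball. Constants $C$ may change from line to line.

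Along a flow, $\ptl_tF=-d_AJ$. Integration by parts and the Cauchy--Schwarz inequality give, for compactly supported $\phi=\phi(x)$,
\begin{equation}\label{energy}
\frac d{dt}\int\phi^2|F|^2+\int\phi^2|J|^2\le4\int|\nabla\phi|^2|F|^2 .
\end{equation}
By the Bianchi identity and the Weitzenb\"ock formula, $(\ptl_t+\nabla^*\nabla)\nabla^kF$ is a sum of bilinear terms in $\nabla^iF$ and $\nabla^jF$ with $i+j=k$. So the functions $u_k=|\nabla^kF|$ satisfy, as distributions,
\begin{equation}\label{bochner}
(\ptl_t-\Delta)u_k\le C_k\sum_{i+j=k}u_iu_j,\qquad
(\ptl_t-\Delta)u_k^2+2u_{k+1}^2\le C_ku_k\sum_{i+j=k}u_iu_j .
\end{equation}
For a $\mathfrak g$-valued $2$-form $H$, let $\Theta(H)_{ik}=\langle\iota_iH,\iota_kH\rangle-\frac12\delta_{ik}|H|^2$. For any connection $A$, the relation $dx^i\wedge\iota_k+\iota_k\,dx^i\wedge{}=\delta_{ik}$ gives
\[ \sum_i\ptl_i\Theta(H)_{ik}=-\langle d_A^*H,\iota_kH\rangle-\langle H,\iota_kd_AH\rangle. \]
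Hence, if $\nabla w$ has compact support,
\begin{equation}\label{stress}
\int\langle\iota_{\nabla w}H,d_A^*H\rangle=\int\Theta(H)\cdot\nabla^2w-\int\langle H,\iota_{\nabla w}d_AH\rangle .
\end{equation}
When $d=4$, the matrix $\Theta(H)$ is traceless. So $\Theta(H)\cdot\nabla^2w$ vanishes on any open set where $w=|x|^2$.

We quote three results.

\begin{theorem}[Theorem 1.1 of \cite{W1}]\label{waldron}
Let $O$ be a Riemannian four-manifold without boundary, not necessarily compact. Let $A$ be a flow on $O\times[0,T)$, where $T<\infty$, with $\sup_t\int_O|F|^2+\int_0^T\!\int_O|J|^2<\infty$. Then $A(t)$ converges in $C^\infty_\loc(O)$ as $t\uparrow T$. In particular, on a closed four-manifold every smooth connection generates a flow for all time.
\end{theorem}

\begin{lemma}[Theorem 2.2 of \cite{Wei}]\label{deriv}
If a flow satisfies $|F|\le4r^{-2}$ on $Q_r(x,t)$, then $|\nabla^kF|\le C_kr^{-2-k}$ on $Q_{r/2}(x,t)$.
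\end{lemma}

\begin{lemma}[\cite{Uh}; see Sections 2.3 and 4.4.2 of \cite{DK}]\label{uhl}
Let $A_n$ be connections over an open set $O\subseteq M$. Suppose that for each $k$, $|\nabla^kF_{A_n}|$ is locally bounded uniformly in $n$. Then a subsequence converges modulo gauge on $O$ to a smooth connection.
\end{lemma}

The next five lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{pick}
There is $\eps_0>0$, depending only on $d$ and $G$, such that the following holds. Suppose that a flow on $Q_r(x,t)$ has $|F(x,t)|\ge4r^{-2}$. Then there is $Q_\lambda(y,s)\subseteq Q_r(x,t)$ such that $|F(y,s)|=\lambda^{-2}$, $|F|\le4\lambda^{-2}$ on $Q_\lambda(y,s)$, and $\int_{D_\lambda(y)}|F(s)|^2\ge\eps_0\lambda^{d-4}$.
\end{lemma}

\begin{lemma}\label{temporal}
Let $A$ be a flow on $O\times[s,t]$, written in a trivialization. Suppose that all $|\nabla^kF|$ and all partial derivatives of $A(s)$, including those of order zero, are bounded. Then $A$ and all its space-time derivatives are bounded, in terms of these bounds and $t-s$.
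\end{lemma}

\begin{lemma}\label{extend}
Let $A$ be a connection over a punctured ball in $\R^4$, with every $|\nabla^kF|$ bounded. Then the bundle and the connection extend smoothly over the puncture.
\end{lemma}

\begin{lemma}\label{cubic}
There are $\eps_1,C>0$ such that the following holds. Let $O\subset\R^4$ be an open ball and $Z$ a finite set. Let $A$ be a smooth connection over $O\setminus Z$ with $\int|F|^2\le\eps_1$ and $\int|J|^2<\infty$. Then for all $\phi\in C_c^\infty(O)$,
\[ \int\phi^2|F|^3\le C\int\big(|\nabla\phi|^2|F|^2+\phi^2|J|^2\big). \]
\end{lemma}

\begin{lemma}\label{bvp}
Let $U\subset\R^4$ be a closed ball and $U'$ a neighborhood of $\ptl U$ in $U$. On the trivial bundle, let $A$ be a flow on $U'\times[0,\delta']$, and let $B_0$ be a smooth connection over $U$ that equals $A(0)$ on $U'$. Then for some $\delta\in(0,\delta']$ there is a flow $B$ on $U\times[0,\delta]$ with $B(0)=B_0$ and $B_\tg=A_\tg$ on $\ptl U\times[0,\delta]$.
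\end{lemma}

\subsection{A stability estimate}\label{sec:stab}
Let $U=D_\rho(0)\subset\R^4$ and $r=|x|$. Let $A$ and $B$ be flows on $U\times[0,\delta]$, each written in a trivialization. Let $\gamma:\ptl U\to G$ be smooth and independent of time. We do not assume that $\gamma$ extends continuously to $U$. Instead we extend it to $U\setminus\{0\}$, at each time, by solving
\begin{equation}\label{radial}
\ptl_rg=gA_r-B_rg,\qquad g|_{\ptl U}=\gamma,
\end{equation}
where $A_r$ and $B_r$ are the radial components. This says that $A-B^g$ has no radial component. Put
\[ H:=F_A-g^{-1}F_Bg,\qquad \alpha:=A_\tg-(B_\tg)^\gamma . \]

\begin{prop}\label{stab}
There is a constant $C$, depending only on $G$, $\rho$, $\delta$ and $\sup(|F_B|+|J_B|)$, such that
\[ \sup_{0\le t\le\delta}\int_Ur^2|H(t)|^2\le C\int_Ur^2|H(0)|^2+C\int_0^\delta\!\!\int_{\ptl U}\big(|\alpha|^2+|H||\ptl_t\alpha|\big). \]
\end{prop}

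The point is that $C$ does not depend on $A$.

\begin{proof}
Let $\hat B=B^g$, $\hat F=g^{-1}F_Bg$ and $\hat J=g^{-1}J_Bg$. Set
\[ a=A-\hat B,\qquad j=J_A-\hat J,\qquad\psi=g^{-1}\ptl_tg . \]
In polar coordinates, $g$ is smooth up to $r=0$. So $H$, $\ptl_tH$, $j$ and $\psi$ are bounded, while $a$, $\nabla H$ and $\nabla j$ are $O(1/r)$. Therefore the origin contributes nothing to the integrations by parts below. Norms are those of $L^2(U)$.

We first control $\psi$ and $a$. We have $\ptl_ta=-j-d_{\hat B}\psi$, and the radial component of the left side is zero. Thus $|\ptl_r|\psi||\le|j|$. Since $\psi=0$ on $\ptl U$, we get $4\|\psi\|^2=-\int r\ptl_r|\psi|^2\le2\|\psi\|\|rj\|$, and so
\begin{equation}\label{hardy1}
\|\psi\|\le\|rj\| .
\end{equation}
Next, $H=d_{\hat B}a+\frac12[a\wedge a]$ and $\iota_xa=0$. Contracting with $x$ gives $(\iota_xH)_k=\nabla^{\hat B}_r(ra_k)$. So $h=r|a|$ satisfies $|\ptl_rh|\le r|H|$. On each ray,
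\[ \int_0^\rho h^2r\,dr=\tfrac12\rho^2h(\rho)^2-\int_0^\rho h\,\ptl_rh\,r^2\,dr . \]
Integrating over rays gives $\|a\|^2\le\frac\rho2\int_{\ptl U}|\alpha|^2+\|a\|\|rH\|$, and so
\begin{equation}\label{hardy2}
\|a\|^2\le\|rH\|^2+\rho\int_{\ptl U}|\alpha|^2 .
\end{equation}

The two flow equations and the two Bianchi identities give
\[ \ptl_tH=-d_Aj-[a\wedge\hat J]-[\hat F,\psi],\qquad|d_AH|+|d_A^*H-j|\le C|a| . \]
Fix a smooth function $w$ on $U$ that equals $r^2$ near $0$, is positive away from $0$, and is constant near $\ptl U$. Then $w$ is comparable to $r^2$, and $|\nabla w|\le Cr$. Let $V=\int w|H|^2$. We integrate by parts, using $d_A^*(wH)=wd_A^*H-\iota_{\nabla w}H$ and $j_\tg=-\ptl_t\alpha$. This gives
\begin{align*}
\tfrac12V'&\le-\int w\langle d_A^*H,j\rangle+\int\langle\iota_{\nabla w}H,j\rangle\\
&\qquad+C\int w|H|(|a|+|\psi|)+C\int_{\ptl U}|H||\ptl_t\alpha| .
\end{align*}
The first term on the right is at most $-c\|rj\|^2+C\|rj\|\|a\|$, with $c>0$. In the second term we replace $j$ by $d_A^*H$ and apply \eqref{stress}. Since $\Theta(H)$ is traceless, $|\Theta(H)\cdot\nabla^2w|\le Cw|H|^2$. So the second term is at most $CV+C\|rH\|\|a\|$. By \eqref{hardy1}, the third term is at most $C\|rH\|(\|a\|+\|rj\|)$. We absorb the factors $\|rj\|$ by Young's inequality and use \eqref{hardy2}. The result is
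\[ V'\le CV+C\int_{\ptl U}\big(|\alpha|^2+|H||\ptl_t\alpha|\big), \]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\subsection{The concentration set}\label{sec:conc}
Let $d=4$, and let $A_n$ be as in Theorem \ref{compact}. Write $F_n=F_{A_n}$ and $J_n=J_{A_n}$. We integrate \eqref{energy} and average over the starting time. This gives, for every ball $D$ and compact interval $I\subset(0,\infty)$,
\begin{equation}\label{bounds}
\sup_n\Big(\sup_{t\in I}\int_D|F_n(t)|^2+\int_I\!\int_D|J_n|^2\Big)<\infty .
\end{equation}

Fix a countable base of relatively compact open subsets $Q$ of $M\times(0,\infty)$. Pass to a subsequence along which $\sup_Q|F_n|$ has a limit in $[0,\infty]$ for each $Q$. Let $\Sigma$ be the complement of the union of those $Q$ for which the limit is finite, and let $\Sigma_t=\{x:(x,t)\in\Sigma\}$. The set $\Sigma$ is closed. A point lies in $\Sigma$ exactly when it is a limit of points $(x_n,t_n)$ with $|F_n(x_n,t_n)|\to\infty$.

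Off $\Sigma$, the functions $|\nabla^kF_n|$ and $|J_n|$ are locally bounded and locally Lipschitz, uniformly in $n$, by Lemma \ref{deriv} and the flow equation. We pass to a subsequence along which they converge locally uniformly off $\Sigma$. Call the limits $u_k$ and $v$, and write $u=u_0$. The $u_k$ satisfy \eqref{bochner} off $\Sigma$. Passing to a further subsequence changes none of $\Sigma$, $u_k$ and $v$.

\begin{lemma}\label{size}
For each compact $K\subset M\times(0,\infty)$ there are $r_0,\theta>0$ such that
\begin{equation}\label{lower}
\liminf_n\int_{D_r(x)}|F_n(s)|^2\ge\eps_0/2
\end{equation}
whenever $(x,t)\in\Sigma\cap K$, $r\le r_0$ and $t-\theta r^2\le s<t$. Consequently, each $\Sigma_t$ is locally finite, and for $r\le r_0$ the set $\Sigma\cap K$ is covered by at most $Cr^{-2}$ cylinders $Q_{2r}$.
\end{lemma}

\begin{proof}
Take $(x_n,t_n)\to(x,t)$ with $|F_n(x_n,t_n)|\to\infty$, and apply Lemma \ref{pick} with radius $2|F_n(x_n,t_n)|^{-1/2}$. We get $s_n\to t$ with $\int_{D_{r/2}(x)}|F_n(s_n)|^2\ge\eps_0$ for large $n$. By \eqref{energy} and \eqref{bounds},
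\[ \eps_0\le\int_{D_r(x)}|F_n(s)|^2+C(s_n-s)r^{-2}. \]
This gives \eqref{lower} for small $\theta\le1$.

Now fix $s$, and consider the $x$ such that $(x,t)\in\Sigma\cap K$ for some $t\in(s,s+\theta r^2]$. By \eqref{lower} and \eqref{bounds}, a set of such points with mutual distances above $2r$ has at most $C$ elements, where $C$ does not depend on $r$ or $s$. Both consequences follow.
\end{proof}

In particular, $u$ and $v$ are defined almost everywhere on each time slice. By Fatou's lemma, they inherit the bounds \eqref{bounds}.

\begin{lemma}\label{boot}
Let $\Omega\subseteq M\times(0,\infty)$ be open. If $u\in L^3_\loc(\Omega)$, then every $u_k$ is locally bounded in $\Omega$.
\end{lemma}

\begin{proof}
We first show that $\Sigma$ is removable. Let $0\le\phi\in C_c^\infty(\Omega)$ have support $K$. Mollifying the indicator of an enlargement of the cover in Lemma \ref{size}, we obtain smooth cutoffs $0\le\eta_r\le1$. They vanish near $\Sigma\cap K$, equal $1$ outside a set $E_r$ of measure at most $Cr^{-2}r^6=Cr^4$, and satisfy $|\ptl_t\eta_r|+|\nabla\eta_r|^2+|\nabla^2\eta_r|\le Cr^{-2}$. Thus for $q\in L^2_\loc(\Omega)$,
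\begin{equation}\label{cut}
\Big|\int q\,(\ptl_t+\Delta)(\phi\eta_r-\phi)\Big|\le C\|q\|_{L^2(E_r\cap K)}\longrightarrow0\quad\text{as }r\to0.
\end{equation}
So an inequality $(\ptl_t-\Delta)q\le h$, with $q\in L^2_\loc(\Omega)$ and $h\in L^1_\loc(\Omega)$, holds on $\Omega$ if it holds on $\Omega\setminus\Sigma$. Let $\Gamma$ be the heat kernel of $\R^4$. For $K$ small, the inequality gives
\begin{equation}\label{rep}
\phi q\le\Gamma*(\phi h)+\Gamma*\big(q(\ptl_t+\Delta)\phi\big)-2\nabla\Gamma*(q\nabla\phi),
\end{equation}
with convolutions in space-time. We have $\Gamma\in L^{3/2,\infty}$ and $\nabla\Gamma\in L^{6/5,\infty}$. So convolution with these kernels maps $L^p$ to $L^{p'}$, where $1/p-1/p'$ is $1/3$ and $1/6$ respectively, as long as $1<p<p'<\infty$.

Take $q=u$ and $h=Cu^2$. On $K$, \eqref{rep} reads $\phi u\le L(\phi u)+h_0$, where $0\le h_0\in L^6(K)$ and $Lf=C\Gamma*(1_Kuf)$. The operator $L$ preserves positivity. Its norms on $L^3(K)$ and $L^6(K)$ are at most $C\|u\|_{L^3(K)}$, which is below $1/2$ if $K$ is small. Iterating gives $\phi u\le\sum_{i\ge0}L^ih_0\in L^6(K)$. (This is the device of Brezis and Kato \cite{BK}.) So $u\in L^6_\loc(\Omega)$. Now \eqref{rep} gives $u\in L^p_\loc(\Omega)$ for every $p<\infty$, and one more application gives local boundedness.

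Suppose that $u_0,\dots,u_{k-1}$ are locally bounded. By \eqref{bochner}, locally $(\ptl_t-\Delta)u_{k-1}^2+2u_k^2\le C$ off $\Sigma$. Testing with $\phi\eta_r$ and using \eqref{cut} shows that $u_k\in L^2_\loc(\Omega)$. So \eqref{rep} applies with $q=u_k$ and $h=C(1+u_k)$. Finitely many applications show that $u_k$ is locally bounded.
\end{proof}

\begin{lemma}\label{dense}
For every closed ball $D$, there is a dense set of times $t_0>0$ such that $u$ is bounded on a neighborhood of $D\times\{t_0\}$.
\end{lemma}

\begin{proof}
Let $I\subset(0,\infty)$ be a compact interval. Let $I_m$ be the set of $t\in I$ such that $\int_{D_{1/m}(x)}u(t)^2\le\eps_1$ for all $x\in D$. Since $u$ is continuous off the closed set $\Sigma$, Fatou's lemma shows that $I_m$ is closed. Since $u(t)\in L^2_\loc$ for every $t$, the sets $I_m$ cover $I$. By Baire's theorem, some $I_m$ contains an open interval $I'$.

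For each $t\in I'$, Lemma \ref{uhl} gives a connection over $M\setminus\Sigma_t$ with $|F|=u(t)$ and $|J|=v(t)$. For almost every $t$, Lemma \ref{cubic} applies to it on the balls of radius $1/m$ centered in $D$. Integrating in $t$ shows that $u\in L^3_\loc$ on a neighborhood of $D\times I'$. Now apply Lemma \ref{boot}.
\end{proof}

\subsection{Compactness of flows}\label{sec:comp}
For $t_0>0$, let
\[ R(t_0)=\{(x,t):t\ge t_0,\ (\{x\}\times[t_0,t])\cap\Sigma=\varnothing\}. \]
This set is open in $M\times[t_0,\infty)$. Apply Lemma \ref{uhl} to $A_n(t_0)$ on $M\setminus\Sigma_{t_0}$, and let $\sigma_n$ be the resulting isomorphisms. By Lemma \ref{temporal} and the Arzel\`a--Ascoli theorem, along a subsequence,
\begin{equation}\label{limit}
\sigma_n^*A_n\to A\quad\text{in }C^\infty_\loc(R(t_0)).
\end{equation}
The limit solves \eqref{YM}, and satisfies $|\nabla^kF_A|=u_k$ and $|J_A|=v$.

\begin{prop}\label{key}
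The function $u$ is locally bounded on $M\times(0,\infty)$, and $\Sigma_t\subseteq\Sigma_s$ whenever $0<s<t$.
\end{prop}

\begin{proof}
Fix $(x_1,t_1)$. Since $\Sigma$ is closed and $\Sigma_{t_1}$ is locally finite, there are a closed ball $D$ centered at $x_1$ and $\delta_0\in(0,t_1)$ such that $\ptl D\times[t_1-\delta_0,t_1+\delta_0]$ does not meet $\Sigma$. Take any $t_0\in(t_1-\delta_0,t_1)$ as in Lemma \ref{dense}. Let $Z=\Sigma_{t_0}\cap D$, and let $A$ be as in \eqref{limit}. By Lemmas \ref{boot} and \ref{extend}, the connection $A(t_0)$ and its bundle extend smoothly over $Z$. Fix this extension, and trivialize it over $D$.

Call $s\in[t_0,t_1+\delta_0)$ \emph{good} if $u$ is bounded on $D\times[t_0,s]$ and $\Sigma_t\cap D\subseteq Z$ for all $t\in[t_0,s]$. Then $t_0$ is good. Let $s_*$ be the supremum of the good times. We claim that $s_*=t_1+\delta_0$. Suppose not.

\emph{Step 1: $s_*$ is good, and $A(s_*)$ extends smoothly over $Z$.} We may assume that $s_*>t_0$. For $s<s_*$, Lemma \ref{boot} bounds every $u_k$ on $D\times[t_0,s]$. By Lemma \ref{temporal}, all derivatives of $A$ are bounded on $(D\setminus Z)\times[t_0,s]$. So $A$ extends to a flow on $D\times[t_0,s_*)$. By \eqref{bounds}, Theorem \ref{waldron} applies on the interior of $D$. Hence $A(t)$ converges smoothly there as $t\uparrow s_*$. Since $\Sigma$ avoids the lateral boundary, $u$ is bounded on $D\times[t_0,s_*)$.

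Let $x\notin Z$ be an interior point of $D$. For small $r$ and all $s\in[t_0,s_*)$,
\[ \lim_n\int_{D_r(x)}|F_n(s)|^2=\int_{D_r(x)}u(s)^2\le Cr^4 . \]
By \eqref{lower}, $x\notin\Sigma_{s_*}$. Since $u$ is continuous off $\Sigma$, Step 1 follows.

\emph{Step 2: some time after $s_*$ is good.} Choose disjoint balls $D_\rho(z)$, $z\in Z$, in the interior of $D$. By Step 1, for some $\delta'\in(0,t_1+\delta_0-s_*)$,
\[ \Big(D\setminus\bigcup_{z\in Z}D_{\rho/2}(z)\Big)\times[t_0,s_*+\delta']\subseteq R(t_0). \]
Fix $z\in Z$, let $U=D_\rho(z)$, and let $r$ be the distance to $z$. Lemma \ref{bvp} gives a flow $B$ on $U\times[s_*,s_*+\delta]$ with $B(s_*)=A(s_*)$ and $B_\tg=A_\tg$.

Trivialize the bundle of $A_n$ over $U$, so that $\sigma_n$ becomes a $G$-valued function. Apply Proposition \ref{stab} to $A_n$ and $B$, with $\gamma=\sigma_n^{-1}|_{\ptl U}$. Denote the resulting objects by $g_n$, $H_n$ and $\alpha_n$. On $\ptl U\times[s_*,s_*+\delta]$, \eqref{limit} shows that $\alpha_n$ and $\ptl_t\alpha_n$ tend to zero uniformly, and that $H_n$ stays bounded.

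At time $s_*$, the function $g_n\sigma_n$ solves \eqref{radial} for the pair $A_n^{\sigma_n}$, $B$, with boundary value $1$. Since $A_n^{\sigma_n}(s_*)\to B(s_*)$, we get $g_n\sigma_n\to1$, and hence $H_n(s_*)\to0$, locally uniformly on $U\setminus\{z\}$. Also $\int_{D_\eps(z)}r^2|H_n(s_*)|^2\le C\eps^2$ by \eqref{bounds}. So the right side in Proposition \ref{stab} tends to zero, and
\[ \sup_{s_*\le t\le s_*+\delta}\int_Ur^2\big(|F_n(t)|-|F_B(t)|\big)^2\longrightarrow0 . \]
Since $F_B$ is bounded, \eqref{lower} shows that $\Sigma_t\cap U\subseteq\{z\}$ for $s_*<t\le s_*+\delta$. Moreover, $u=|F_B|$ on $U\setminus\{z\}$ at these times. As $Z$ is finite, Step 2 follows. This contradicts the definition of $s_*$, and proves the claim.

Thus $u$ is bounded near $(x_1,t_1)$, and $\Sigma_{t_1}\cap D\subseteq\Sigma_{t_0}$. The admissible times $t_0$ are dense and $\Sigma$ is closed. So if $(x_1,t_1)\in\Sigma$, then $\{x_1\}\times[t_1-\delta_0,t_1]\subseteq\Sigma$. The closed subset $\{t:x_1\in\Sigma_t\}$ of $(0,\infty)$ therefore contains an interval to the left of each of its points. This gives the second assertion.
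\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Let $d=4$. By Proposition \ref{key} and Lemma \ref{boot}, every $u_k$ is locally bounded, and $R(1/m)=(M\setminus\Sigma_{1/m})\times[1/m,\infty)$. Take a diagonal subsequence along which \eqref{limit} holds for each $t_0=1/m$, with isomorphisms $\sigma_n^m$ and limit $A^m$. By Lemmas \ref{extend} and \ref{temporal}, $A^m$ extends to a flow on $M\times[1/m,\infty)$.

It remains to join these flows. A gauge transformation with $A'=A^\sigma$ satisfies $d\sigma=\sigma A'-A\sigma$, so its derivatives are bounded in terms of those of $A$ and $A'$. Hence a subsequence of $(\sigma_n^{m+1})^{-1}\sigma_n^m$ converges to a bundle isomorphism over $M\setminus\Sigma_{1/(m+1)}$. It identifies $A^m(t)$ with $A^{m+1}(t)$ for all $t\ge1/m$. By the same equation, it extends smoothly over $\Sigma_{1/(m+1)}$. These identifications make the $A^m$ into one flow on $M\times(0,\infty)$. Take $Z_s=\Sigma_{1/m}$ for any $m\ge1/s$.

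If $d\le3$, pull the flows back to $M\times\T^{4-d}$. Each $\Sigma_t$ is then locally finite and invariant under translations of the second factor, so it is empty. Thus the curvatures on $M$ are locally bounded along a subsequence. The construction above then applies on $M$ with no exceptional set.
\end{proof}

\subsection{Measure theory on the orbit space}\label{sec:meas}
A loop that passes through a bubble need not have convergent holonomy. We therefore introduce an auxiliary metric that averages over translations.

Let $W_1,W_2,\dots$ list the observables with the following data: a rational time, polygonal loops that lift to paths with vertices in $\mathbb Q^d+\Lambda$, and $\varphi$ in a fixed countable dense set for each $k$. Holonomy is continuous in time, and under $W^{1,1}$ convergence of loops. So every observable is a pointwise limit of a sequence of the $W_i$.

The observables separate the points of $\X$. Indeed, suppose that every finite family of holonomies of one connection is simultaneously conjugate to that of another. By compactness of $G$, one conjugation works for all loops at a base point, and parallel transport extends it to an isomorphism. Thus the $W_i$ separate points as well.

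Fix a probability measure $\pi$ on $M$ with a positive continuous density, and let
\[ \varrho(X,Y)=\sum_i2^{-i}\int_M\min\{1,|W_i(\tau_xX)-W_i(\tau_xY)|\}\,\pi(dx). \]
The integrands are continuous in $x$, so $\varrho$ is a metric. It is separable, because $L^1(\pi)$ is.

\begin{lemma}\label{lem:meas}
Every $\mathcal T$-continuous function $f:\X\to\R$ is continuous for the topology generated by some countable set of observables. The $\sigma$-algebra $\mathcal B$ is generated by the $W_i$, and equals the Borel $\sigma$-algebra of $\varrho$. The functions $S_K$ and $X\mapsto\sym(X(t))$ are measurable.
\end{lemma}

\begin{proof}
There are countably many isomorphism classes of bundles over $M$. The flows on each bundle form a separable metrizable space in the $C^\infty_\loc$ topology. So $(\X,\mathcal T)$ is a continuous image of a separable metrizable space. Hence each open set is a countable union of basic open sets, each involving finitely many observables. Applying this to the preimages under $f$ of rational intervals gives the first claim. It also shows that the observables, and hence the $W_i$, generate $\mathcal B$.

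Each function $\varrho(\cdot,Y)$ is $\mathcal B$-measurable. Conversely, $W_i(X)$ is the limit as $\eps\to0$ of the averages of $W_i(\tau_xX)$ over $|x|\le\eps$, and these averages are $\varrho$-continuous. So the two Borel $\sigma$-algebras agree.

Finally, let $h_\eps$ be the holonomy at time $t$ around the square of side $\eps$ at $x$ in the $(i,j)$-plane. Then
\begin{equation}\label{squares}
|F_{ij}(x,t)|=\lim_{\eps\to0}\eps^{-2}|h_\eps-1| .
\end{equation}
So $|F(x,t)|$ is measurable in $X$ and continuous in $(x,t)$. This gives the last claim.
\end{proof}

Fix compact sets $K_j$ whose interiors increase to $M\times(0,\infty)$. For a sequence $c=(c_j)$ of positive numbers, let $\K_c=\{X:S_{K_j}(X)\le c_j\text{ for all }j\}$.

\begin{lemma}\label{Kc}
Let $d\le4$. Then $\K_c$ is $\varrho$-compact. If $X_n\in\K_c$ and $\varrho(X_n,X)\to0$, then for every bounded $\mathcal T$-continuous $f$,
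\begin{equation}\label{L1}
\int|f(\tau_xX_n)-f(\tau_xX)|\,\pi(dx)\to0 .
\end{equation}
If $d\le3$, then moreover $X_n\to X$ in $\mathcal T$.
\end{lemma}

\begin{proof}
Given any sequence $X_n$ in $\K_c$, Theorem \ref{compact} gives a subsequence and a limit $Y$. By Fatou's lemma, $Y\in\K_c$. Let $W$ be an observable at time $t$. Along the subsequence, $W(\tau_xX_n)\to W(\tau_xY)$ unless one of the translated loops meets the countable set $Z_t$. The exceptional $x$ lie on countably many piecewise $C^1$ curves, so they form a null set. This set is empty if $d\le3$.

Hence $\varrho(X_n,Y)\to0$ along the subsequence, which proves compactness. By Lemma \ref{lem:meas}, also $f(\tau_xX_n)\to f(\tau_xY)$ for almost every $x$. If $\varrho(X_n,X)\to0$, then $Y=X$. Since this applies to every subsequence of $\{X_n\}$, the remaining claims follow.
\end{proof}

\subsection{Completing the proof}\label{sec:end}

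\begin{proof}[Proof of Theorem \ref{main}]
Consider the pairs $(\bX_n,(S_{K_j}(\bX_n))_{j\ge1})$ in the separable metric space $(\X,\varrho)\times\R^{\mathbb N}$. Given $\eps>0$, choose $c_j$ with $\sup_n\mathbb P(S_{K_j}(\bX_n)>c_j)\le2^{-j}\eps$. Each pair then lies in the compact set $\K_c\times\prod_j[0,c_j]$ with probability at least $1-\eps$.

By the theorems of Prokhorov and Skorokhod \cite[Theorems 5.1 and 6.7]{Bil}, a subsequence of the pairs has copies that converge almost surely. Let $\bX_k'$ be their first components, $\bX'$ the limit, and $\mu$ its law. By Lemma \ref{lem:meas}, $\mu$ is a measure on $\mathcal B$. The second components converge too, so almost surely all the $\bX_k'$ lie in one set $\K_c$, with $c$ random. Thus \eqref{L1} holds almost surely. Taking expectations gives
\[ \int\big|\E f(\tau_x\bX_{n_k})-\E f(\tau_x\bX')\big|\,\pi(dx)\to0, \]
which is (a).

If $d\le3$, then $\bX_k'\to\bX'$ in $\mathcal T$ almost surely, and (b) follows. If the laws are translation invariant, the functions $x\mapsto\E f(\tau_x\bX_{n_k})$ are constants. Their $L^1(\pi)$ limit $x\mapsto\E f(\tau_x\bX')$ is continuous. So it is constant too, and $\E f(\bX_{n_k})\to\E f(\bX')$.
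\end{proof}

On $\T^3$, convergence modulo gauge preserves the bundle. So this argument also recovers the theorem of \cite{CC}.

\begin{proof}[Proof of Corollary \ref{cor}]
Periodic extension is a continuous map into $\X(\R^4)$. By translation invariance, $\E|F_{\bX_n(t)}(x)|^2=L_n^{-4}\,\E\sym(\bX_n(t))$, which is non-increasing in $t$. So the expectations of $S_K$ for the extensions are bounded, for every compact $K$. Apply Theorem \ref{main}(b). The joint laws of the observables under the limit are translation invariant, and by Lemma \ref{lem:meas} they determine it.
\end{proof}

\section{Proofs of the second and third main results}\label{sec:sharp}

In this section $M=\T^d$. We start with a uniform boundedness principle for Wilson loops.

\begin{lemma}\label{ubp}
If $X_n\to X$ in $\mathcal T$, then $\sup_n\|F_{X_n(t)}\|_\infty<\infty$ for a dense set of $t>0$.
\end{lemma}

\begin{proof}
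Let $\eta>0$ be a constant, to be chosen in terms of $d$ and $G$. Fix $x$ and $t$. Let $\mathcal L$ be the Banach space of $C^1$ maps $\ell:[0,1]\to\R^d$ such that $\ell$ and $\ell'$ vanish at both endpoints. Let $p_n(\ell)=|h-1|$, where $h$ is the holonomy of $X_n(t)$ around $x+\ell$. The functions $p_n$ are continuous, and converge pointwise to a continuous function $p$ with $p(0)=0$. Apply Baire's theorem to the open set $\{p<\eta/2\}$. We get a ball in $\mathcal L$ on which $p_n\le\eta/2$ for all $n$ beyond some $n_0$.

By density, we may take the center $\ell_0$ of this ball to vanish on some interval $[0,\kappa]$. Insert into $[0,\kappa]$ a reparametrized copy of any $\ell\in\mathcal L$ of small enough norm. The result stays in the ball, and its holonomy is the product of those of $\ell$ and $\ell_0$. So $p_n(\ell)\le\eta$ for $n\ge n_0$. This applies to any small coordinate square near $x$, joined to $x$ by a segment that is traversed in both directions. The finitely many $n<n_0$ are handled by shrinking the squares. By compactness of $\T^d$, each $t$ therefore has the following property for some $m$:
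\begin{equation}\label{small}
|h-1|\le\eta\text{ at time $t$, for all $n$ and all coordinate squares of side }\le1/m.
\end{equation}
For fixed $m$, this defines a closed set of times. By Baire's theorem again, every interval contains an open interval $I$ on which \eqref{small} holds with one $m$.

Suppose that $\sup_n\|F_{X_n(t)}\|_\infty=\infty$ for some $t\in I$. Then Lemma \ref{pick} gives, for suitable $n$, cylinders $Q_\lambda(y,s)$ with $s\in I$ and $\lambda$ arbitrarily small. By Lemma \ref{deriv}, $|\nabla F|\le C\lambda^{-3}$ on $Q_{\lambda/2}(y,s)$. In the radial gauge at $y$, the square of side $\eps\lambda$ at $y$ in the $(i,j)$-plane thus has holonomy $1+\eps^2\lambda^2F_{ij}(y,s)+O(\eps^3)$. Since $|F(y,s)|=\lambda^{-2}$, one of these holonomies satisfies $|h-1|\ge\eps^2/d-C\eps^3$. Fix $\eps$ so that the right side is positive, and let $\eta$ be half of it. This contradicts \eqref{small}.
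\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
A compact subset of $(\X,\mathcal T)$ is metrizable, because the $W_i$ separate points. So it is sequentially compact. By Lemma \ref{ubp} and monotonicity of the action, $\sym(X(t))$ is bounded on it for each $t$. This gives the first claim. If $d\le3$, Lemma \ref{Kc} shows that the sets $\K_c$ are $\mathcal T$-compact, which gives the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}\textup{(a)}]
Identify $\mathrm{SU}(2)$ with the unit quaternions, and let $\gamma_\pm(x)=(x/|x|)^{\pm1}$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Fix distinct points $z_\pm\in\T^4$. For large $n$, take the product connection outside the balls $D_{1/n}(z_\pm)$. Inside them take $\chi(n|x|)\gamma_\pm^{-1}d\gamma_\pm$, in centered coordinates, and glue by $\gamma_\pm$.

The action of this connection does not depend on $n$. The integrals of $\Tr(F\wedge F)$ over the two balls have absolute value $8\pi^2$ and opposite signs. So the second Chern number is zero, and the bundle is trivial. By Theorem \ref{waldron}, the connection generates an element $X_n\in\X$.

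Let $w$ be smooth, equal to $|x-z_\pm|^2$ near $z_\pm$, and positive elsewhere. By \eqref{stress},
\[ \frac12\frac d{dt}\int w|F_n|^2+\int w|J_n|^2=\int\Theta(F_n)\cdot\nabla^2w\le C\int w|F_n|^2 . \]
Therefore
\begin{equation}\label{two}
\int w|F_n(t)|^2+\int_0^t\!\!\int w|J_n|^2\le Ce^{Ct}n^{-2}.
\end{equation}
Let $\phi$ be smooth, equal to $1$ near $z_+$ and to $0$ near $z_-$. Since $\ptl_t\Tr(F\wedge F)=-2\,d\Tr(J\wedge F)$,
\[ \Big|\frac d{dt}\int\phi\Tr(F_n\wedge F_n)\Big|\le C\int w|J_n||F_n| . \]
By \eqref{two}, $|\int\phi\Tr(F_n\wedge F_n)|\to8\pi^2$ at every time $t$. So $\sym(X_n(t))$ stays bounded away from zero, while $\int w|F_n(t)|^2\to0$. This forces $\|F_n(t)\|_\infty\to\infty$ for every $t$. By Lemma \ref{ubp}, $\{X_n\}$ has no convergent subsequence.

Finally, suppose that a subsequence of the point masses at $X_n$ converges weakly to $\mu$. Then each $W_i$ is $\mu$-almost surely constant, so $\mu$ is a point mass. The subsequence converges to that point in $\mathcal T$, a contradiction.
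\end{proof}

\begin{remark}
Shift these $X_n$ by a uniform random translation. By Theorem \ref{main}, the resulting laws have a weakly convergent subsequence. But no sequence of translates of the $X_n$ has a convergent subsequence, so no subsequence of the laws is uniformly tight. In dimension four, therefore, Theorem \ref{main} cannot be obtained from Prokhorov's theorem on $(\X,\mathcal T)$.
\end{remark}

For part (b) we use two standard facts. The first is local well-posedness; see \cite[Section 6.3]{DK} and \cite{Fee}. A smooth connection on $\T^d$ generates a unique maximal flow on some $[0,T)$, whose curvature is unbounded if $T<\infty$. In the $C^\infty$ topology, $T$ is lower semicontinuous in the data, and the flow depends continuously on the data before time $T$. The second is Hamilton's monotonicity formula \cite{Ham}. If $\Gamma_s$ is the heat kernel of $\T^d$, then
\begin{equation}\label{ham}
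s\mapsto s^2\int|F(x,t_0-s)|^2\,\Gamma_s(x-y)\,dx\quad\text{is non-decreasing.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{counter}\textup{(b)}]
We work on $\T^5$. For $d>5$, pull back the flows constructed here and use the same final argument.

We first claim that if the initial action is small enough and $T>2$, then $|F|<4$ for $t\ge2$, and hence $T=\infty$. If not, apply Lemma \ref{pick} with $r=1$ to get $Q_\lambda(y,s)$ with $s\ge1$ and $\lambda\le1$. By \eqref{ham} with $t_0=s+\lambda^2$, there is a fixed $c>0$ with
\[ c\le\lambda^4\int|F(x,s)|^2\,\Gamma_{\lambda^2}(x-y)\,dx\le C\sym(A(s-1))\le C\sym(A(0)). \]
This proves the claim.

Let $\sigma:\R^5\to\mathrm{SU}(3)$ be smooth, equal to $1$ outside the unit ball, and a generator of $\pi_5(\mathrm{SU}(3))\cong\Z$. For small $\eps$, regard $\sigma_\eps(x)=\sigma(x/\eps)$ as a map on $\T^5$. For $a\in[0,1]$, let $A_a$ be the maximal flow with initial value $a\,\sigma_\eps^{-1}d\sigma_\eps$. Its action is at most $C\eps^{-4}\eps^5=C\eps$. The flows $A_0$ and $A_1$ are flat and stationary.

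We show that for some small $\eps$, not all the $A_a$ are global. Consider the Chern--Simons functional
\[ \mathrm{CS}(A)=\kappa\int_0^1\!\!\int_{\T^5}\Tr(A\wedge F_{sA}\wedge F_{sA})\,ds . \]
Here $\kappa$ is chosen so that $\mathrm{CS}(A^g)-\mathrm{CS}(A)$ is the third Chern number of the bundle over $\T^5\times S^1$ with clutching map $g$. This number is an integer, and it is nonzero for $g=\sigma_\eps$. Commuting elements of $\mathrm{SU}(3)$ can be diagonalized simultaneously. So every flat connection is gauge equivalent to a constant diagonal one, and has $\mathrm{CS}\in\Z$.

If all the $A_a$ are global, then by continuity $\mathrm{CS}(A_a(3))\in\frac12+\Z$ for some $a$. Suppose that this happens for a sequence $\eps\to0$. By the claim and Lemmas \ref{deriv} and \ref{uhl}, a subsequence of these connections converges modulo gauge. The limit is flat and has $\mathrm{CS}\in\frac12+\Z$, which is impossible.

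Fix a small $\eps$ for which not all the $A_a$ are global. By the claim, $A_a$ is global exactly when its lifetime exceeds $2$, and this is an open condition on $a$. So there is a least $a_*>0$ for which the lifetime $T$ is finite. Take $a_n\uparrow a_*$ with $a_n<a_*$, let $\xi$ be uniform on the torus, and put $\bX_n=\tau_\xi[A_{a_n}]$. The laws are translation invariant, and the actions are bounded by $C\eps$.

Suppose that a subsequence converges weakly to $\mu$. By continuous dependence, the observables at times less than $T$ have the same joint law under $\mu$ as for $\tau_\xi A_{a_*}$. By \eqref{squares}, the supremum of $|F(x,t)|$ over rational $(x,t)$ with $T/2\le t<T$ is a measurable function of these observables. So it is infinite $\mu$-almost surely. But it is finite for every element of $\X$.
\end{proof}

\appendix
\section{Proofs of technical lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{pick}]
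This is the usual point selection argument. Choose $\rho\in[0,r)$ maximizing $(r-\rho)^2\sup_{Q_\rho(x,t)}|F|$. The maximum is at least $4$. Let the inner supremum be $\lambda^{-2}$, attained at $(y,s)$. Then $\lambda\le(r-\rho)/2$, so $Q_\lambda(y,s)\subseteq Q_{(r+\rho)/2}(x,t)$. By maximality, $|F|\le4\lambda^{-2}$ there. Lemma \ref{deriv} now gives $|F(s)|\ge\lambda^{-2}/2$ on $D_{c\lambda}(y)$ for a fixed $c>0$, and the integral bound follows.
\end{proof}

For the next two proofs, note the following consequence of $\ptl=\nabla-[A,\cdot]$. For any $\mathfrak g$-valued tensor $Y$,
\begin{equation}\label{poly}
\ptl^kY-\nabla^kY\text{ is a polynomial in }\ptl^iA\text{ and }\nabla^iY,\quad 0\le i<k .
\end{equation}

\begin{proof}[Proof of Lemma \ref{temporal}]
Suppose that the spatial derivatives $\ptl^iA$ are bounded for $i<k$. Then $\ptl^kJ$ is bounded by \eqref{poly}. Integrating $\ptl_t\ptl^kA=-\ptl^kJ$ bounds $\ptl^kA$. Time derivatives are then bounded by the equation.
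\end{proof}

\begin{proof}[Proof of Lemma \ref{extend}]
Identify the bundles over the spheres $\{|x|=r\}$ by radial parallel transport. The connection becomes a family $A^{(r)}$ of connections on one bundle over $S^3$, with $\ptl_rA^{(r)}=\iota_{\ptl_r}F$. In the metric of the unit sphere, the right side and all its covariant derivatives are $O(r)$. As in the previous proof, $A^{(r)}$ converges smoothly as $r\downarrow0$. Its curvature is $O(r^2)$, so the limit is flat. Since $S^3$ is simply connected, there is a trivialization in which the limit is zero. In this trivialization,
\[ A_j(x)=\sum_i\int_0^1s\,x_iF_{ij}(sx)\,ds . \]
This formula and \eqref{poly} show by induction that all $\ptl^kF$ and $\ptl^kA$ are bounded. So $A$ extends smoothly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cubic}]
Write $u=|F|$, and $\|\cdot\|$ for the $L^2$ norm. We use a refined Kato inequality, in the spirit of R\aa de \cite{Rad}: for some $\kappa>0$,
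\begin{equation}\label{kato}
|\nabla F|^2\ge(1+\kappa)|\nabla u|^2-C|J|^2\quad\text{almost everywhere.}
\end{equation}
It suffices to check this where $u$ and $\nabla u$ are nonzero. Let $\xi=\nabla u/|\nabla u|$ and $\omega=F/u$. Then $\nabla F=|\nabla u|\,\xi\otimes\omega+Y$, with $Y$ orthogonal to $\xi\otimes\omega$. The symbol of $d_A\oplus d_A^*$ sends $\nabla F$ to $(0,J)$. It sends $\xi\otimes\omega$ to $(\xi\wedge\omega,-\iota_\xi\omega)$, which has norm one. So $|\nabla u|\le|J|+C|Y|$, and \eqref{kato} follows.

By the Weitzenb\"ock formula, $|\nabla^*\nabla F-d_AJ|\le Cu^2$. Pair this with $\phi^2F$, where $\phi$ is Lipschitz with compact support in $O\setminus Z$. Use \eqref{kato} and the bound
\begin{equation}\label{sob}
\int\phi^2u^3\le\|u\|\,\|\phi u\|_{L^4}^2\le C\sqrt{\eps_1}\,\|\nabla(\phi u)\|^2 .
\end{equation}
The result is
\begin{equation}\label{star}
\begin{split}
\|\nabla(\phi u)\|^2+\kappa\|\phi\nabla u\|^2&\le\|u\nabla\phi\|^2+2\|\phi J\|\|u\nabla\phi\|\\
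&\qquad+C\|\phi J\|^2+C\sqrt{\eps_1}\,\|\nabla(\phi u)\|^2 .
\end{split}
\end{equation}

Let $z\in Z\cap O$ and $r=|x-z|$. We claim that $u/r$ is square integrable near $z$. If $\zeta(r)\ge0$ is non-decreasing, then $\operatorname{div}(\zeta^2(x-z)/r^2)\ge2\zeta^2/r^2$. This gives the Hardy inequality $\|\zeta q/r\|\le\|\zeta\nabla q\|$ for compactly supported $q$.

Take $\zeta=\min\{r/\eps,1\}$ and $\phi=\zeta\chi$, where $\chi\in C_c^\infty(O\setminus Z)$ and $0\le\chi\le1$. Set
\[ p=\|\phi u/r\|,\qquad b=\|\phi\nabla u\|,\qquad e=\|J\|+\|\zeta u\nabla\chi\| . \]
The Hardy inequality, with weights $1$ and $\zeta$, gives $p\le\|\nabla(\phi u)\|$ and $p\le b+e$. Since $|\nabla\zeta|\le\zeta/r$, we also have $\|u\nabla\phi\|\le p+e$, and so $\|\nabla(\phi u)\|\le2(b+e)$. Now \eqref{star} yields
\[ p^2+\kappa b^2\le p^2+Ce(b+e)+C\sqrt{\eps_1}(b+e)^2 . \]
If $\eps_1$ is small, this gives $b\le Ce$, and hence $p\le Ce$.

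Let $\chi$ be the product of a fixed cutoff, equal to $1$ near $z$, and a cutoff that rises from $0$ to $1$ on $\delta\le r\le2\delta$. The second factor contributes at most $C\eps^{-1}\|u\|_{L^2(D_{2\delta}(z))}$ to $e$. Letting $\delta\to0$ and then $\eps\to0$ proves the claim.

Finally, for small $\eps_1$, \eqref{sob} and \eqref{star} give the lemma when $\phi$ is supported in $O\setminus Z$. For general $\phi$, multiply by cutoffs at scale $\delta$ around the points of $Z$. The error is at most $C\sum_z\int_{D_{2\delta}(z)}u^2/|x-z|^2$, which tends to zero by the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bvp}]
We use DeTurck's trick. Equation \eqref{YM} determines the formal Taylor series in $t$ of a solution with initial value $B_0$. On $U'$, this is the Taylor series of $A$. By Borel's lemma and a cutoff, there is a smooth family $\tilde B(t)$ on $U$ that has this Taylor series and equals $A(t)$ near $\ptl U$. The error $e=-\ptl_t\tilde B-J_{\tilde B}$ vanishes to infinite order at $t=0$.

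We look for $B'=\tilde B+b$ with $\ptl_tB'=-J_{B'}-d_{B'}d^*b$. With boundary conditions, the problem is
\begin{equation}\label{system}
(\ptl_t-\Delta)b=e+\mathcal N(b,\ptl b),\qquad b(0)=0,\qquad b_\tg=0\text{ and }d^*b=0\text{ on }\ptl U .
\end{equation}
Here $\mathcal N$ is a polynomial with smooth coefficients and no constant term. In a half-space, the boundary conditions are Dirichlet conditions for the tangential components and a Neumann condition for the normal one. So they satisfy the complementing condition.

For non-integer $l>0$, let $C^l_0$ be the space of forms on $U\times[0,\delta]$ whose extension by zero to negative times lies in the parabolic H\"older class $C^{l,l/2}$. We use the Schauder theory for parabolic systems \cite[Chapter VII, Theorem 10.1]{LSU}. For $h\in C_0^l$, the equation $(\ptl_t-\Delta)b=h$ with these boundary conditions has a unique solution $b\in C_0^{l+2}$, and $\|b\|_{l+2}\le C_l\|h\|_l$ uniformly for $\delta\le1$. Also, $\|b\|_{l+1}\le C_l\delta^{1/2}\|b\|_{l+2}$ on $C_0^{l+2}$. So for small $\delta$, the contraction mapping theorem solves \eqref{system} in $C_0^{5/2}$. If $b\in C_0^{l+2}$, then the right side of \eqref{system} is in $C_0^{l+1}$, and so $b\in C_0^{l+3}$. Thus $b$ is smooth.

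Now solve $\ptl_t\sigma=(d^*b)\sigma$ with $\sigma(0)=1$. Then $B=(B')^\sigma$ solves \eqref{YM}, and $B(0)=B_0$. On $\ptl U$ we have $d^*b=0$, so $\sigma=1$ there. Hence $B_\tg=B'_\tg=A_\tg$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDV} M. Bertsch, R. Dal Passo and R. van der Hout. Nonuniqueness for the heat flow of harmonic maps on the disk. \emph{Arch. Ration. Mech. Anal.} 161 (2002).
\bibitem{Bil} P. Billingsley. \emph{Convergence of Probability Measures}. 2nd ed., Wiley, 1999.
\bibitem{BK} H. Brezis and T. Kato. Remarks on the Schr\"odinger operator with singular complex potentials. \emph{J. Math. Pures Appl.} 58 (1979).
\bibitem{CC} S. Cao and S. Chatterjee. A state space for 3D Euclidean Yang--Mills theories. \emph{Comm. Math. Phys.} 405 (2024). arXiv:2111.12813.
\bibitem{CC2} S. Cao and S. Chatterjee. The Yang--Mills heat flow with random distributional initial data. \emph{Comm. Partial Differential Equations} 48 (2023).
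\bibitem{CH} C. H. Chan and M.-C. Hong. Uniqueness of the weak solutions of the Yang--Mills flow in four dimensions. arXiv:2610.38134.
\bibitem{CCHS} A. Chandra, I. Chevyrev, M. Hairer and H. Shen. Stochastic quantisation of Yang--Mills--Higgs in 3D. \emph{Invent. Math.} 237 (2024).
\bibitem{CG} N. Charalambous and L. Gross. The Yang--Mills heat semigroup on three-manifolds with boundary. \emph{Comm. Math. Phys.} 317 (2013).
\bibitem{CM} I. Chevyrev and H. Mirsajjadi. Local well-posedness of subcritical non-linear heat equations with Gaussian initial data. arXiv:2410.11638.
\bibitem{CS} I. Chevyrev and H. Shen. Uniqueness of gauge covariant renormalisation of stochastic 3D Yang--Mills--Higgs. \emph{Arch. Ration. Mech. Anal.} 250 (2026).
\bibitem{DK} S. K. Donaldson and P. B. Kronheimer. \emph{The Geometry of Four-Manifolds}. Oxford University Press, 1990.
\bibitem{Fee} P. M. N. Feehan. Global existence and convergence of solutions to gradient systems and applications to Yang--Mills gradient flow. arXiv:1409.1525.
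\bibitem{Ham} R. S. Hamilton. Monotonicity formulas for parabolic flows on manifolds. \emph{Comm. Anal. Geom.} 1 (1993).
\bibitem{HT} M.-C. Hong and G. Tian. Asymptotical behaviour of the Yang--Mills flow and singular Yang--Mills connections. \emph{Math. Ann.} 330 (2004).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{Lus} M. L\"uscher. Properties and uses of the Wilson flow in lattice QCD. \emph{J. High Energy Phys.} 08 (2010), 071.
\bibitem{LW} M. L\"uscher and P. Weisz. Perturbative analysis of the gradient flow in non-abelian gauge theories. \emph{J. High Energy Phys.} 02 (2011), 051.
\bibitem{Nai} H. Naito. Finite time blowing-up for the Yang--Mills gradient flow in higher dimensions. \emph{Hokkaido Math. J.} 23 (1994).
\bibitem{NN} R. Narayanan and H. Neuberger. Infinite $N$ phase transitions in continuum Wilson loop operators. \emph{J. High Energy Phys.} 03 (2006), 064.
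\bibitem{Rad} J. R\aa de. Decay estimates for Yang--Mills fields: two new proofs. In \emph{Global Analysis in Modern Mathematics}, Publish or Perish, 1993.
\bibitem{Sen} A. Sengupta. Gauge invariant functions of connections. \emph{Proc. Amer. Math. Soc.} 121 (1994).
\bibitem{SW} B. Sibley and R. Wentworth. Continuity of the Yang--Mills flow on the set of semistable bundles. arXiv:1904.02312.
\bibitem{Top} P. Topping. Reverse bubbling and nonuniqueness in the harmonic map flow. \emph{Int. Math. Res. Not.} (2002).
\bibitem{Uh} K. K. Uhlenbeck. Connections with $L^p$ bounds on curvature. \emph{Comm. Math. Phys.} 83 (1982).
\bibitem{W1} A. Waldron. Long-time existence for Yang--Mills flow. \emph{Invent. Math.} 217 (2019). arXiv:1610.03424.
\bibitem{W2} A. Waldron. Uhlenbeck compactness for Yang--Mills flow in higher dimensions. arXiv:1812.10863.
\bibitem{Wei} B. Weinkove. Singularity formation in the Yang--Mills flow. \emph{Calc. Var. Partial Differential Equations} 19 (2004).
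\end{thebibliography}

\end{document}
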